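\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\pr}{\partial}
\newcommand{\const}{\mathrm{const}}
\title{\bf A Short Proof of the Givental-Type Integral Formulas
for Classical Whittaker Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the integral representations of Whittaker
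functions for $\mathfrak{gl}_\ell$, $\mathfrak{so}_{2\ell+1}$,
$\mathfrak{sp}_{2\ell}$ and $\mathfrak{so}_{2\ell}$ due to Givental and to
Gerasimov, Lebedev and Oblezin. The integration variables are read as a
broken line in the Cartan subalgebra. An identity for $2\times2$ matrices
reduces the theorem to first order equations $T_iW=-1$ for one half of
Givental's potential, and these hold because $T_iW$ is a telescoping sum.
The proof identifies the integrands, so it applies to arbitrary cycles and
to all complex spectral parameters.
\end{abstract}

\section{Introduction}

Givental \cite{Gi} wrote the eigenfunctions of the $\mathfrak{gl}_\ell$-Toda
chain as integrals over triangular arrays. Gerasimov, Kharchev, Lebedev and
Oblezin \cite{GKLO} identified his integral with Kostant's matrix element
between two Whittaker vectors \cite{Ko}. Gerasimov, Lebedev and Oblezin
then found formulas of the same kind for this matrix element in all four
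classical series \cite[Theorems 2.3, 2.6, 2.10, 2.14]{GLO}. Our purpose is
to prove these four theorems by one elementary argument.

The difficulty is to write the left Whittaker vector and the Haar measure
in suitable coordinates on the maximal unipotent subgroup. In \cite{GLO}
the vector is expressed through generalized minors, and these are found
for each series by a recursive calculation in the fundamental
representations. The measure is obtained from a formula of Berenstein and
Zelevinsky \cite{BZ1} and the birational transitions between reduced words.
Kharchev and Khoroshkin \cite{KK} compute the vector instead by matrix
calculations, series by series, and keep the same treatment of the measure.
The works \cite{Ri}, \cite{Ch}, \cite{La} give integral formulas in any
type in terms of an intrinsically defined potential, which one still has
to evaluate in coordinates. For classical groups such an evaluation, again
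through minors, is made in \cite{Na}. Belousov, Derkachov and Khoroshkin
\cite{BDK} have recently used the Yang--Baxter and reflection equations to
construct eigenfunctions of the $BC$ chain, which specializes to types $B$
and $C$.

We obtain both the vector and the measure from a uniqueness statement. In
our coordinates the lowering generators act by very simple vector fields
$-T_i$, and only constants are killed by all the $T_i$. It is therefore
enough to check that a candidate satisfies the right first order equations.
For the measure the check takes one line, and for the vector it is a
telescoping sum. We use no minors, fundamental representations, changes of
reduced word or matrix models of the classical groups. The only structure
theory needed is the Bruhat decomposition and the
Poincar\'e--Birkhoff--Witt theorem.

Several ingredients are borrowed. The closest earlier argument is that of
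\cite{GKLO}, where the Whittaker equations for $\mathfrak{gl}_\ell$ are
verified directly, by a recursion on explicit differential operators. This
option is also mentioned in \cite{GLO}. Our coordinates are, up to
conventions, logarithms of the geometric string parameters of \cite{BZ2}.
The exponents in $W$ correspond to Littelmann's inequalities for string
cones, and our passage to Givental's variables is modelled on his passage
to Gelfand--Tsetlin patterns \cite{Li}. The equations $T_iW=-1$ are an
infinitesimal form of the linearity property of the Berenstein--Kazhdan
potential \cite{BK}. Flows similar to (\ref{lax}) below appear for
$\mathfrak{gl}_\ell$ in \cite{OC}. What we add is the observation that these
equations determine the whole integrand, measure included, and that they
can be checked at once for all classical series.

Part I contains the definitions, three auxiliary statements, and
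Theorem \ref{main}, which follows by combining them. Part II proves the
three statements.

\section{Part I: Results}

\subsection{Whittaker functions and Toda Hamiltonians}

Let $G$ be a connected complex reductive group with Lie algebra
$\g=\mathfrak{n}_-\oplus\h\oplus\mathfrak{n}_+$. Denote by $\al_i$,
$\al_i^\vee$ the simple roots and coroots, by $e_i$, $f_i$ the Chevalley
generators, and by $\rho$ the half-sum of positive roots. The unipotent
subgroups $N_\pm$ have dimension $m$. Their additive characters
$\chi_\pm:N_\pm\to\CC$ are defined by
$\chi_+(e^{te_i})=\chi_-(e^{tf_i})=t$. Let $\varphi_i:SL_2\to G$ be the
homomorphism attached to $\al_i$, and put
$\dot s_i=\varphi_i\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
Fix a reduced word $I=(i_1,\dots,i_m)$ for the longest element $w_0$ of the
Weyl group, and put $\dot w_0=\dot s_{i_1}\cdots\dot s_{i_m}$. We use two
standard facts about the Bruhat decomposition (see \cite[\S8.3]{Sp}): the map
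$(u',u)\mapsto u'\dot w_0u$ embeds $N_-\times N_-$ into $G$, and
\begin{equation}\label{bruhat}
(N_-\dot s_{i_1}N_-)\cdots(N_-\dot s_{i_m}N_-)=N_-\dot w_0N_- .
\end{equation}

Let $V_\mu$ consist of the locally defined holomorphic functions on $G$
with $\phi(ue^hg)=e^{\mu(h)}\phi(g)$ for $u\in N_-$, $h\in\h$. The Lie
algebra acts on them by right translations. For $\la\in\h^*$ the Whittaker
vectors $\psi_L\in V_{\imath\la-\rho}$ and $\psi_R\in V_{-\imath\la-\rho}$ are
\begin{equation}\label{vectors}
\psi_L(u'e^h\dot w_0u)=e^{(\imath\la-\rho)(h)-\chi_-(u)},\qquad
\psi_R(u'e^hv)=e^{-(\imath\la+\rho)(h)-\chi_+(v)},
\end{equation}
where $u,u'\in N_-$ and $v\in N_+$. They satisfy $f_i\psi_L=-\psi_L$ and
$e_i\psi_R=-\psi_R$. The Whittaker function attached to an $m$-dimensional
cycle $C$ in $N_+$ is the matrix element
\begin{equation}\label{matrix}
\Psi_\la(x)=e^{-\rho(x)}\langle\psi_L,e^{-x}\psi_R\rangle_C
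=\int_C\Omega_\la(x),\qquad
\Omega_\la(x)=e^{-\rho(x)}\psi_L(v)\,\psi_R(ve^{-x})\,dv .
\end{equation}
Here $x\in\h_\RR$, and $dv$ is the holomorphic Haar form on $N_+$, defined
up to a constant. This is the definition of \cite[\S2.1]{GLO}. We have
written the pairing bilinearly in order to allow complex $\la$.

A central element of $\mathcal U(\g)$ can be written as
$Z=P_0+\sum_s f^{(s)}P_s\,e^{(s)}$. Here $P_0,P_s\in\mathcal U(\h)$,
$f^{(s)}$ is a monomial in the $f_i$ of weight $-\beta_s\neq0$, and
$e^{(s)}$ is a monomial in the $e_i$ of degree $d_s$. The Toda Hamiltonians
are the operators
\begin{equation}\label{ham}
\CH_Z=e^{-\rho(x)}\Big(P_0(-\pr_x)+
\sum_s(-1)^{d_s}e^{\beta_s(x)}P_s(-\pr_x)\Big)e^{\rho(x)} .
\end{equation}
Up to normalization and an additive constant, the Casimir element gives
the operator $-\frac12\Delta+\frac12\sum_i|\al_i|^2e^{\al_i(x)}$.

\subsection{Whittaker function: parametrization by broken lines}

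To $x\in\h_\RR$ and $\tau\in\CC^m$ we attach the broken line in $\h$ with
vertices $\xi_0,\dots,\xi_m$, where
\[
\xi_m=x,\qquad \xi_{k-1}=\xi_k+\tau_k\al_{i_k}^\vee .
\]
Its $k$-th step goes from $\xi_{k-1}$ to $\xi_k$. We say that this step has
{\em colour} $i_k$, {\em size} $\tau_k$ and {\em weight}
\begin{equation}\label{weight}
t_k=\exp\al_{i_k}\Big(\frac{\xi_{k-1}+\xi_k}2\Big)
=\exp\Big\{\al_{i_k}(x)+\tau_k+
\sum_{l>k}\al_{i_k}(\al_{i_l}^\vee)\,\tau_l\Big\}.
\end{equation}
Thus
\begin{equation}\label{ends}
t_ke^{\tau_k}=e^{\al_{i_k}(\xi_{k-1})},\qquad
t_ke^{-\tau_k}=e^{\al_{i_k}(\xi_k)} .
\end{equation}
Let $t_k^0$ be the value of $t_k$ at $x=0$, and put
\[
\eta=\xi_0-x=\sum_k\tau_k\al_{i_k}^\vee,\qquad
v(\tau)=e^{t_1^0e_{i_1}}\cdots e^{t_m^0e_{i_m}},\qquad
T_i=\sum_{k:\,i_k=i}t_k^0\,\frac{\pr}{\pr\tau_k}.
\]
By (\ref{weight}), the $\tau_k$ and the $\ln t_k^0$ differ by an invertible
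linear substitution. So $v(\tau)$ is the usual factorized parametrization
of $N_+$ in logarithmic coordinates, and $\RR^m$ corresponds to positive
factorization parameters. A cycle in this chart, with a choice of
logarithms, is an oriented real $m$-dimensional submanifold $C\subset\CC^m$.

For a function $W(\tau)$ put
\begin{equation}\label{Phi}
\Phi(x,\tau)=\imath\la(\xi_0)-\sum_{k=1}^mt_k-W(\tau).
\end{equation}
We call $C$ a {\em cycle of rapid decay} if it is properly embedded, has no
boundary, and $e^{N|\tau|}\sup_{|x|\le N}|e^{\Phi(x,\tau)}|$ is integrable
over $C$ for every $N$.

\begin{prop}\label{general}
Let $W$ be an entire function on $\CC^m$ such that $T_iW=-1$ for all $i$.

i) The map $v:\CC^m\to N_+$ is locally biholomorphic, and
$v(\tau)\in N_-e^\eta\dot w_0N_-$. Take the branch $h=\eta$ of $\psi_L$ in
(\ref{vectors}). Then, for a normalization of $dv$ independent of $\la$ and
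$x$,
\[
\Omega_\la(x)=e^{\Phi(x,\tau)}\,d\tau,\qquad
d\tau=d\tau_1\wedge\dots\wedge d\tau_m .
\]

ii) For a cycle of rapid decay,
$\CH_Z\Psi_\la=P_0(-\imath\la-\rho)\Psi_\la$ for all central $Z$.
\end{prop}
This is proved in Section \ref{pfgeneral}.

\subsection{The potential $W$ for the classical series}

Let $\g$ be $\mathfrak{gl}_\ell$, $\mathfrak{so}_{2\ell+1}$,
$\mathfrak{sp}_{2\ell}$ or $\mathfrak{so}_{2\ell}$ (with $\ell\ge2$ in the last
case). We refer to these as types $A$, $B$, $C$, $D$. Identify $\h$ and
$\h^*$ with $\CC^\ell$, with orthonormal basis $\epsilon_j$. In all types
$\al_j=\al_j^\vee=\epsilon_j-\epsilon_{j-1}$ for $2\le j\le\ell$. In types
$B$, $C$, $D$ there is one more simple root $\al_1$. We take the standard
reduced word $I=I_1I_2\cdots I_\ell$ with the blocks listed below. The last
column gives names to the sizes of the steps in the block $I_n$.
\[
\begin{array}{c|c|c|l|l}
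 &\al_1&\al_1^\vee&\quad I_n&\quad\text{sizes}\\ \hline
A& & &(n,\dots,2)&(a_n,\dots,a_2)\\
B&\epsilon_1&2\epsilon_1&(n,\dots,2,1,2,\dots,n)&
 (a_n,\dots,a_2,c,b_2,\dots,b_n)\\
C&2\epsilon_1&\epsilon_1&(n,\dots,2,1,2,\dots,n)&
 (a_n,\dots,a_2,c,b_2,\dots,b_n)\\
D&\epsilon_1+\epsilon_2&\epsilon_1+\epsilon_2&(n,\dots,3,2,1,3,\dots,n)&
 (a_n,\dots,a_3,c_2,c_1,b_3,\dots,b_n)
\end{array}
\]
In types $A$ and $D$ the block $I_1$ is empty. The steps of sizes
$c,c_1,c_2$ are called {\em middle} steps. Put $r=2$ in types $B,C$ and
$r=3$ in type $D$. Put $\kappa=1$ in types $B,D$ and $\kappa=2$ in type $C$.

Define $W=W_1+\dots+W_\ell$, where $W_n$ depends only on the sizes in $I_n$
and is zero if $I_n$ is empty. In type $A$,
\begin{equation}\label{WA}
W_n=\sum_{j=1}^{n-1}e^{a_j-a_{j+1}},\qquad a_1=0.
\end{equation}
In the other types, with the conventions $b_{n+1}=0$ and $e^{-a_{n+1}}=0$,
\begin{equation}\label{WBCD}
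W_n=M+\sum_{j=r}^nK_j,\qquad K_j=e^{a_j-a_{j+1}}+e^{b_{j+1}-b_j},
\end{equation}
\[
M=\begin{cases}
\big(e^{c/\kappa-a_2}+e^{b_2-c/\kappa}\big)^\kappa&\text{in types }B,C,\\[2pt]
e^{c_1-a_3}+e^{b_3-c_1}+e^{c_2-a_3}+e^{b_3-c_2}&\text{in type }D.
\end{cases}
\]

\begin{lem}\label{telescope}
i) This function satisfies $T_iW=-1$ for all $i$.

ii) For this $W$ and every $\la\in\CC^\ell$, the cycle $\RR^m$ is of rapid
decay.
\end{lem}
This is proved in Section \ref{pftelescope}.

\begin{ex}
For $\mathfrak{so}_5$ we have $I=(1,2,1,2)$. With $\tau=(c',a,c,b)$,
\[
t^0=(e^{c'-a+2c-b},\,e^{a-2c+2b},\,e^{c-b},\,e^{b}),\qquad
W=e^{-c'}+e^{c-a}+e^{b-c}+e^{-b},
\]
\[
T_1W=-e^{2c-a-b}+(e^{2c-a-b}-1),\qquad T_2W=-e^{2b-c}+(e^{2b-c}-1).
\]
\end{ex}

\subsection{Integral representations in Givental's variables}

A {\em pattern} with top row $x$ consists of numbers $x_{n,j}$,
$1\le j\le n\le\ell$, with $x_{\ell,j}=x_j$. In types $B,C,D$ it also
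contains numbers $z_{n,j}$, $r-1\le j\le n\le\ell$. In each type there are
$m$ entries outside the top row. Put $\sigma_n=\sum_jx_{n,j}$, $\sigma_0=0$,
and
\[
p_{n,j}=e^{x_{n,j}}+e^{x_{n-1,j}},\quad
q_{n,j}=e^{-x_{n,j}}+e^{-x_{n-1,j}}\quad(j<n),\qquad p_{n,n}=e^{x_{n,n}} .
\]
The phase of a pattern is $\CF=\CF_1+\dots+\CF_\ell$, where, according to
the type,
\begin{align}
\CF^A_n&=\imath\la_n(\sigma_n-\sigma_{n-1})-\sum_{j=1}^{n-1}
 \big(e^{x_{n-1,j}-x_{n,j}}+e^{x_{n,j+1}-x_{n-1,j}}\big),\label{FA}\\
\CF^B_n&=\CG_n+2\imath\la_n(\ln p_{n,1}-z_{n,1})
 -p_{n,1}e^{-z_{n,1}}-e^{z_{n,1}},\label{FB}\\
\CF^C_n&=\CG_n+\imath\la_n(\ln p_{n,1}+z_{n,1})
 -p_{n,1}e^{z_{n,1}}-p_{n,1}e^{-z_{n,1}},\label{FC}\\
\CF^D_n&=\CG_n+2\imath\la_n\ln p_{n,1}-p_{n,1}e^{z_{n,2}}\quad(n\ge2),
 \qquad\CF_1^D=\imath\la_1x_{1,1},\label{FD}
\end{align}
and
\[
\CG_n=\imath\la_n\Big(2\sum_{j=2}^nz_{n,j}-\sigma_n-\sigma_{n-1}\Big)
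-\sum_{j=2}^n\big(p_{n,j}e^{-z_{n,j}}+q_{n,j-1}e^{z_{n,j}}\big).
\]

\begin{lem}\label{dictionary}
For each $x$ there is an explicit change of variables from $\tau$ to
patterns with top row $x$, with constant Jacobian $\pm1$, which takes
$\Phi$ to $\CF$. It is a diffeomorphism of $\RR^m$ onto the set of real
patterns. In the complex domain it is valid wherever all $p_{n,1}\ne0$,
with any local branches of $\ln p_{n,1}$.
\end{lem}
This is proved in Section \ref{pfdictionary}. By Lemma \ref{telescope},
Proposition \ref{general} applies to our $W$. Rewriting its conclusion by
Lemma \ref{dictionary} gives the main result.

\begin{te}\label{main}
Let $\g$ be $\mathfrak{gl}_\ell$, $\mathfrak{so}_{2\ell+1}$,
$\mathfrak{sp}_{2\ell}$ or $\mathfrak{so}_{2\ell}$, and let $\la\in\CC^\ell$,
$x\in\RR^\ell$. The Whittaker function (\ref{matrix}) is given by
\begin{equation}\label{givental}
\Psi_\la(x)=\int_Ce^{\CF}\bigwedge_{n<\ell,\;j}dx_{n,j}\wedge
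\bigwedge_{n,\,j}dz_{n,j},
\end{equation}
with no $z$-variables in type $A$. The integrands of (\ref{matrix}) and
(\ref{givental}) coincide, so the formula holds for every cycle in the
domain of the pattern variables on which either integral converges. For a
cycle of rapid decay, $\Psi_\la$ is a common eigenfunction of all the Toda
Hamiltonians (\ref{ham}), with eigenvalues $P_0(-\imath\la-\rho)$. The set
$\RR^m$ of real patterns is such a cycle.
\end{te}

\begin{rem}
The functions $e^{\CF_n}$ are the integrands of the recursion kernels
$Q^{\mathfrak{gl}_n}_{\mathfrak{gl}_{n-1}}$, $Q^{B_n}_{B_{n-1}}$,
$Q^{C_n}_{C_{n-1}}$, $Q^{D_n}_{D_{n-1}}$ of \cite{GLO}, so the recursion
over the rank follows by Fubini's theorem. In type $C$ we have exchanged
the letters $x$ and $z$, and in type $D$ our $z_{n,j}$ is their
$z_{n-1,j-1}$. The total phases displayed in the arXiv text of \cite{GLO}
differ from these kernels by a few misprints in signs, variables and
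summation ranges. We follow the kernels.
\end{rem}

\section{Part II: Proofs}

\subsection{Whittaker vector and Haar form: Proof of Proposition
\ref{general}}\label{pfgeneral}

Put $g=g_1\cdots g_m$, where, with $i=i_k$,
\[
g_k=\varphi_i\begin{pmatrix}e^{-\tau_k}&1\\0&e^{\tau_k}\end{pmatrix}
=e^{-\tau_k\al_i^\vee/2}\,e^{e_i}\,e^{-\tau_k\al_i^\vee/2}.
\]
By the definition of the weights,
$e^{\xi_{k-1}}g_ke^{-\xi_k}=e^{t_ke_i}$. Taking the product at $x=0$ gives
$v(\tau)=e^\eta g$. We claim that for every $j$
\begin{equation}\label{local}
e^{\al_j(\xi_{k-1})}f_j\,g_k-e^{\al_j(\xi_k)}g_k\,f_j
=\delta_{j,i}\;t_k\frac{\pr g_k}{\pr\tau_k}.
\end{equation}
The left side equals $e^{-\xi_{k-1}}[f_j,e^{t_ke_i}]\,e^{\xi_k}$, which
vanishes for $j\ne i$. For $j=i$, in view of (\ref{ends}), the claim is the
image under $\varphi_i$ of the identity
\[
e^{\tau}\begin{pmatrix}0&0\\1&0\end{pmatrix}
\begin{pmatrix}e^{-\tau}&1\\0&e^{\tau}\end{pmatrix}
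-e^{-\tau}\begin{pmatrix}e^{-\tau}&1\\0&e^{\tau}\end{pmatrix}
\begin{pmatrix}0&0\\1&0\end{pmatrix}
=\begin{pmatrix}-e^{-\tau}&0\\0&e^{\tau}\end{pmatrix}.
\]
Now differentiate the product $g$ using (\ref{local}) at $x=0$. The inner
terms cancel, and for every $i$ we get
\begin{equation}\label{lax}
T_i\,g=e^{\al_i(\eta)}f_i\,g-g\,f_i .
\end{equation}

Next, we have
\[
\begin{pmatrix}e^{-\tau}&1\\0&e^{\tau}\end{pmatrix}=
\begin{pmatrix}1&0\\e^{\tau}&1\end{pmatrix}
\begin{pmatrix}0&1\\-1&0\end{pmatrix}
\begin{pmatrix}1&0\\e^{-\tau}&1\end{pmatrix}.
\]
So (\ref{bruhat}) gives $g=u'\dot w_0u$ with unique holomorphic maps
$u',u:\CC^m\to N_-$. Since $(u',u)\mapsto u'\dot w_0u$ is an embedding,
(\ref{lax}) implies
\begin{equation}\label{flow}
T_i\,u=-u\,f_i .
\end{equation}
Thus the map $u$ carries $-T_i$ to the left-invariant field $f_i$ on $N_-$,
and hence brackets to brackets. The $f_i$ generate $\mathfrak n_-$, which has
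dimension $m$. Therefore $u$ is locally biholomorphic, and the $T_i$ and
their iterated brackets span every tangent space of $\CC^m$. In particular,
{\em an entire function killed by all the $T_i$ is constant}. We use this
twice.

First, $T_i\chi_-(u)=-1=T_iW$ by (\ref{flow}), so $\chi_-(u)-W$ is constant.
As $v=e^\eta u'\dot w_0u$, we obtain
\begin{equation}\label{left}
\psi_L(v)=\const\cdot e^{(\imath\la-\rho)(\eta)-W}.
\end{equation}

Second, the pullback $du$ of the Haar form of $N_-$ is $T_i$-invariant by
(\ref{flow}). The form $e^{-\rho(\eta)}d\tau$ is also $T_i$-invariant,
because $t_k^0e^{-\rho(\eta)}$ does not depend on $\tau_k$. Hence
$du=\const\cdot e^{-\rho(\eta)}d\tau$. To pass from $du$ to $dv$,
differentiate $v=e^\eta u'\dot w_0u$:
\[
\delta v\,v^{-1}\equiv{\rm Ad}(e^\eta u')\,{\rm Ad}(\dot w_0)
(\delta u\,u^{-1})\pmod{\h\oplus\mathfrak n_-}.
\]
The determinant of ${\rm Ad}(e^\eta u')$ on $\g/(\h\oplus\mathfrak n_-)$ is
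$e^{2\rho(\eta)}$. Therefore
\begin{equation}\label{haar}
dv=\const\cdot e^{2\rho(\eta)}du=\const\cdot e^{\rho(\eta)}d\tau .
\end{equation}
All these constants are nonzero and independent of $\la$ and $x$. In
particular $v$ is locally biholomorphic.

Finally, $e^xve^{-x}=e^{t_1e_{i_1}}\cdots e^{t_me_{i_m}}$, so
\begin{equation}\label{right}
e^{-\rho(x)}\psi_R(ve^{-x})=e^{\imath\la(x)-\sum_kt_k}.
\end{equation}
Multiplying (\ref{left}), (\ref{haar}) and (\ref{right}), and absorbing the
constant into $dv$, proves i).

For ii) we follow Kostant's argument. For $\phi\in V_{-\imath\la-\rho}$,
formulas (\ref{left}) and (\ref{haar}) give
\[
\langle\psi_L,\phi\rangle_C=\int_C\phi(g)\,e^{-W}e^{-\rho(\eta)}d\tau .
\]
By (\ref{lax}) and the left $N_-$-invariance of $\phi$, we have
$(f_i\phi)(g)=-T_i\big(\phi(g)\big)$. The form $e^{-\rho(\eta)}d\tau$ is
$T_i$-invariant and $T_ie^{-W}=e^{-W}$, so integration by parts gives
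\begin{equation}\label{parts}
\langle\psi_L,f_i\phi\rangle_C=\langle\psi_L,\phi\rangle_C .
\end{equation}
We need this only for $\phi$ obtained from $e^{-x}\psi_R$ by applying
derivatives in $x$ and operators $f_j$. All the forms involved then have as
coefficients $e^\Phi$ times finite combinations of exponentials of linear
functions of $\tau$. Rapid decay thus justifies differentiation under the
integral sign. It also justifies the integration by parts: apply Stokes'
formula with a cutoff function of $\tau/N$ and let $N\to\infty$.

In the notation of (\ref{ham}),
\[
e^{-x}f^{(s)}P_s\,e^{(s)}\psi_R=
(-1)^{d_s}e^{\beta_s(x)}f^{(s)}P_s(-\pr_x)\,e^{-x}\psi_R .
\]
Together with (\ref{parts}) this yields
$\CH_Z\Psi_\la=e^{-\rho(x)}\langle\psi_L,e^{-x}Z\psi_R\rangle_C$. Being
central, $Z$ may be applied to a function in $V_\mu$ by differentiating on
the left. There the terms beginning with $f^{(s)}$ give zero, so $Z$ acts
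on $V_\mu$ as the scalar $P_0(\mu)$. This proves ii). \hfill$\Box$

\subsection{The telescoping sum: Proof of Lemma \ref{telescope}}
\label{pftelescope}

i) Take $x=0$ and fix a colour $i$. Let $E_n$ be the value of $e^{\al_i}$ at
the last vertex of the block $I_n$, so that $E_\ell=1$. If $i$ does not
occur in $I_n$, then $T_iW_n=0$. If it does, we claim that
\begin{equation}\label{block}
T_iW_n=E_{n-1}-E_n,
\end{equation}
with the term $E_{n-1}$ omitted when $I_n$ is the first block containing
$i$. All later blocks contain $i$, so summing over $n$ gives $T_iW=-1$.

To check (\ref{block}) we use (\ref{ends}) and the following rule: along a
step of colour $j$ and size $\tau$, the root $\al_i$ increases by
$-\al_i(\al_j^\vee)\tau$. In each case below, the term equal to $E_{n-1}$ is
absent from $T_iW_n$ exactly when $I_n$ is the first block containing $i$.

{\em Type $A$.} Let $t$ be the weight of the step of colour $i$. The only
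other steps of the block that change $\al_i$ are its neighbours. They
increase it by $a_{i+1}$ and $a_{i-1}$. Hence
\[
T_iW_n=te^{a_i-a_{i+1}}-te^{a_{i-1}-a_i}=E_{n-1}-E_n .
\]

{\em Types $B,C,D$, $i<r$.} There is one step of colour $i$, a middle step.
Call its weight $t$ and its size $c$. This size occurs only in $M$. The
only other steps that change $\al_i$ have colour $r$, and
$\al_i(\al_r^\vee)=-\kappa$. Hence
\[
T_iW_n=t\,\frac{\pr M}{\pr c}=te^{c-\kappa a_r}-te^{\kappa b_r-c}
=E_{n-1}-E_n .
\]

{\em Types $B,C,D$, $i\ge r$.} There are two steps of colour $i$, with sizes
$a_i,b_i$ and weights $t',t''$. Before the first and after the second,
$\al_i$ is changed only by the steps of colour $i+1$. Hence
\[
T_iK_i=t'e^{a_i-a_{i+1}}-t''e^{b_{i+1}-b_i}=E_{n-1}-E_n .
\]
Let $s$ be the increase of $\al_i$ between the two steps, and put
$R=e^{s-a_i}+e^{b_i}$. By (\ref{ends}), $t'e^{s-a_i}=t''e^{b_i}$, which says
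that $T_iR=0$. Only one summand of (\ref{WBCD}) other than $K_i$ contains
$a_i$ or $b_i$, and it depends on them through $R$ alone:
\[
\begin{array}{lll}
i>r: & s=a_{i-1}+b_{i-1},\quad & K_{i-1}=e^{-b_{i-1}}R,\\
i=r,\ \text{type }B:\quad & s=2c, & M=e^{-c}R,\\
i=r,\ \text{type }C: & s=c, & M=e^{-c}R^2,\\
i=r,\ \text{type }D: & s=c_1+c_2, & M=(e^{-c_1}+e^{-c_2})R.
\end{array}
\]
So $T_i$ kills this summand, and (\ref{block}) follows.

ii) The function $W+\sum_kt_k$ is a sum of exponentials of real linear forms
in $\tau$. Its coefficients are positive, and bounded away from zero for
bounded $x$. At any $\tau\in\RR^m\setminus\{0\}$ one of these forms is
positive. Indeed, suppose that all the forms occurring in $W$ are $\le0$.
Reading each block from its end in (\ref{WA}) or (\ref{WBCD}), we find that
all $\tau_k\ge0$. Take the last $k$ with $\tau_k\ne0$. By (\ref{weight}), the
form occurring in $t_k$ then has the value $\tau_k>0$. By compactness of the
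unit sphere, $W+\sum_kt_k\ge\delta e^{\delta|\tau|}$ on $\RR^m$ for some
$\delta>0$, uniformly for bounded $x$. Since $\la(\xi_0)$ is linear in
$(x,\tau)$, rapid decay follows. \hfill$\Box$

\subsection{From broken lines to patterns: Proof of Lemma \ref{dictionary}}
\label{pfdictionary}

Define the row $(x_{n,1},\dots,x_{n,n})$ to be the first $n$ coordinates of
the last vertex of the block $I_n$. Fix $n$ and drop it from the indices of
$z,p,q$. Along $I_n$ the first $n$ coordinates move from
$(Y_1,\dots,Y_n)$ to $(X_1,\dots,X_n)$, where $X_j=x_{n,j}$, and
$Y_j=x_{n-1,j}$ for $j<n$. The earlier blocks do not move the $n$-th
coordinate, so $Y_n$ is the $n$-th coordinate of $\xi_0$. To prove
$\Phi=\CF$ it therefore suffices to show that
\begin{equation}\label{goal}
\CF_n=\imath\la_nY_n-(\text{sum of the weights in }I_n)-W_n .
\end{equation}
This is clear for an empty block. Note that a step of colour $j\ge2$ and
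size $\tau$ lowers the $j$-th coordinate by $\tau$ and raises the $(j-1)$-st
by $\tau$. The logarithm of its weight is the $j$-th coordinate of either
endpoint minus the $(j-1)$-st coordinate of the other.

In type $A$ the step of colour $j$ has weight $e^{X_j-Y_{j-1}}$. Also
$Y_j-X_j=a_j-a_{j+1}$ for $j<n$, and $Y_n=\sigma_n-\sigma_{n-1}$. This gives
(\ref{goal}). The substitution $(a_2,\dots,a_n)\mapsto(Y_1,\dots,Y_{n-1})$ is
affine and triangular, with diagonal entries $-1$.

In the other types, for $r\le j\le n$ let $z_j$ be the value of the $j$-th
coordinate during the middle steps. Then
\begin{equation}\label{zj}
z_j=X_j+b_j-b_{j+1},\qquad\text{and}\qquad
Y_j=z_j+a_j-a_{j+1}\ \text{ if }j<n,
\end{equation}
so $K_j=p_je^{-z_j}$. The two steps of colour $j$ have weights
$e^{z_j-Y_{j-1}}$ and $e^{z_j-X_{j-1}}$, whose sum is $q_{j-1}e^{z_j}$. Let
$t$ be the weight of the step of colour $1$. This is the only step of the
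block that changes the sum of the first $n$ coordinates, taking it from
$\sigma_{n-1}+Y_n$ to $\sigma_n$. At its midpoint this sum is
$\kappa^{-1}\ln t+\sum_{j\ge r}z_j$. Hence
\begin{equation}\label{Yn}
Y_n=\frac2\kappa\ln t+2\sum_{j=r}^nz_j-\sigma_n-\sigma_{n-1}.
\end{equation}
It remains to express $M$ and the middle weights, and to define $z_{r-1}$.

In types $B$ and $C$ the first coordinate of this midpoint is
$\theta=\kappa^{-1}\ln t$. We have $X_1=\theta+b_2-c/\kappa$ and, if $n>1$,
$Y_1=\theta+c/\kappa-a_2$. So $M=(p_1e^{-\theta})^\kappa=p_1^\kappa/t$. Put
\[
\begin{array}{llll}
\text{type }B:\quad & z_1=\ln p_1-\ln t,\quad & \text{so that}\quad
 t=p_1e^{-z_1},\quad & M=e^{z_1};\\
\text{type }C: & z_1=\ln t-\ln p_1, & \text{so that}\quad
 t=p_1e^{z_1}, & M=p_1e^{-z_1}.
\end{array}
\]

In type $D$ let $\theta=X_2-b_3$ be the second coordinate after the middle
steps. Then $Y_1=X_1+c_1-c_2$ and, if $n>2$, $Y_2=\theta+c_1+c_2-a_3$. Since
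$\al_1$ and $\al_2$ are orthogonal, the middle weights are
$t=e^{\theta+X_1+c_1}$ and $\tilde t=e^{\theta-X_1+c_2}$. It follows that
\[
\frac{p_1}{t}=\frac{q_1}{\tilde t}=e^{-\theta}(e^{-c_1}+e^{-c_2}),\qquad
M=p_2\,e^{-\theta}(e^{-c_1}+e^{-c_2}).
\]
Put $z_2=\ln t-\ln p_1$. Then $t=p_1e^{z_2}$, $\tilde t=q_1e^{z_2}$ and
$M=p_2e^{-z_2}$.

Substituting these expressions and (\ref{Yn}) into the right side of
(\ref{goal}) gives (\ref{FB}), (\ref{FC}) and (\ref{FD}) term by term.

Finally, fix the row $X$ and list the sizes of the block in reverse order.
The formulas above show that
\[
(z_n,\dots,z_r,\ \ln t,\ Y_1,\dots,Y_{n-1})
\]
is obtained from this list by an affine triangular substitution with
diagonal entries $\pm1$. Replacing $\ln t$ by
$z_{r-1}=\pm(\ln t-\ln p_1)$ also has Jacobian $\pm1$, because $p_1$ depends
only on $X_1$ and $Y_1$. It is a diffeomorphism over $\RR$, because there
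$p_1>0$. Making these substitutions for $n=\ell,\ell-1,\dots,1$ proves the
lemma, and with it Theorem \ref{main}. \hfill$\Box$

\end{document}
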